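# The critical dimension for scale-invariant tests of a high-dimensional mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test whether the mean of $n$ independent observations in $\mathbb R^p$ is zero. The scales and correlations of the coordinates are unknown, and each coordinate has kurtosis at most $\kappa$. We show that, on the exponential scale, the problem has the critical dimension
$$p^*=\Big(\frac{\kappa}{\kappa-1}\Big)^{3n/2}.$$
Below $p^*$, under a Lyapunov condition, one explicit scale-invariant test has asymptotically exact size for every correlation matrix. Its power equals that of an oracle who knows the scales and correlations. Above $p^*$, no test has both properties, even if the coordinates are uncorrelated. For Gaussian data the same test works in every dimension. We also find the minimax separation rate for all $p$, up to $o(n)$ in the exponent, and treat the Behrens–Fisher and heteroscedastic MANOVA problems.

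## 1. Introduction

Hotelling's test is undefined when $p\ge n$. The usual replacements [2, 5] use the Euclidean norm of the sample mean, so their conclusions depend on the unit of each variable. Studentizing each coordinate removes this dependence, but it requires estimating $p$ scales from $n$ observations. We determine when this can be done at no cost.

**Previous results.**

- Srivastava and Du [16] proved asymptotic normality of the sum of squared $t$-statistics for weakly correlated Gaussian data with $p=o(n^2)$.
- Jiang and Li [10] found its null limit for Gaussian data with an arbitrary correlation matrix $R$, and gave a ratio-consistent estimator of $\operatorname{tr}R^2$. They require $p=o(n\|R\|_F)$ and $p$ polynomial in $n$, and their limit depends on unknown eigenvalues. They list non-Gaussian data, unequal covariances, MANOVA and power as open problems.
- Park and Ayyala [14] removed the bias of studentization by leaving two observations out. Feng and Sun [7] gave a two-sample version, intended for arbitrarily large $p$. These tests use normal critical values, which fail when an eigenvalue of $R$ is comparable to $\|R\|_F$. For chi-square-type calibration see [20], and for elliptical models see [21].
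- Wang and Xu [18, 19] obtained correct size and oracle power for arbitrary covariance by randomization. Their statistic is not scale-invariant. Separation rates in the unstandardized norm are given in [3].
- Su and Zhao [17] found sharp dimension conditions for a different problem, the Gaussian approximation of self-normalized sums over rectangles.

**What is new.** We prove that studentization is negligible under *marginal* fourth moments, with no assumption on the dependence between coordinates (Theorem 3). This gives a test that addresses all four problems of [10] (Theorem 1 and Corollary 4). We also prove a matching lower bound over all tests, with the exact constant in the exponent (Theorems 1 and 2). To our knowledge, the existence of this barrier was not known.

## 2. Results

Let $X_1,\dots,X_n$ be i.i.d. with law $P$ on $\mathbb R^p$ and mean $\mu$. We test $H_0:\mu=0$. Assume $v_j=EX_{1j}^2\in(0,\infty)$, and put
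$$Z_{aj}=X_{aj}/\sqrt{v_j},\qquad \delta=EZ_1,\qquad Y_a=Z_a-\delta,$$
$$R=\operatorname{Cov}(Z_1),\qquad r=\|R\|_F,\qquad h=n|\delta|^2.$$
Under $H_0$, $R$ is the correlation matrix. In general $\delta_j=\mu_j/(\sigma_j^2+\mu_j^2)^{1/2}$, which agrees with $\mu_j/\sigma_j$ to first order. Since $R+\delta\delta^T$ has unit diagonal,
$$\sqrt p\le\|R+\delta\delta^T\|_F\le r+h/n.\tag{1}$$

Fix $\kappa>1$ and put $q=1-1/\kappa$. Let $\mathcal P_\kappa$ be the class of laws with $EZ_{1j}^4\le\kappa$ for all $j$. Under $H_0$ this is a bound on the marginal kurtosis.

**The oracle.** Someone who knows the $v_j$ can use the Chen–Qin statistic
$$U=\frac1{n-1}\sum_{a\ne b}\langle Z_a,Z_b\rangle=\frac1{n-1}\sum_{a\ne b}\langle Y_a,Y_b\rangle+2\sum_a\langle\delta,Y_a\rangle+h.$$
It satisfies
$$EU=h,\qquad \operatorname{Var}U\le4r^2+4hr.\tag{2}$$
Fix $\alpha\in(0,1)$. Let $G\sim N(0,R)$, and let $c_\alpha(R)$ be the upper $\alpha$-quantile of $|G|^2$. The *oracle power* is
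$$\beta(P)=\Pr\big(|G+\sqrt n\,\delta|^2>c_\alpha(R)\big).$$
It equals $\alpha$ under $H_0$.

**The test.** Let $\psi_B(x)=\max(-B,\min(x,B))$. For $a\ne b$ put
$$S_j^{ab}=\frac1{n-2}\sum_{c\ne a,b}X_{cj}^2,\qquad H_{ab}=\sum_{j=1}^p\psi_B\Big(\frac{X_{aj}X_{bj}}{S_j^{ab}}\Big),$$
where a term with $S_j^{ab}=0$ is zero. With independent uniform signs $\varepsilon_a$, let
$$T=\frac1{n-1}\sum_{a\ne b}H_{ab},\qquad T^\varepsilon=\frac1{n-1}\sum_{a\ne b}\varepsilon_a\varepsilon_bH_{ab},$$
and define $U^\varepsilon$ in the same way. **Take $B=np^{1/6}$, and reject when $\hat p=\Pr_\varepsilon(T^\varepsilon\ge T)\le\alpha$.**

Leaving two observations out is due to [14], and sign-flip calibration of $U$ to [18]. The test is invariant under rescaling of the coordinates and does not use $\kappa$. Also, $T^\varepsilon$ is $T$ computed from $\varepsilon_1X_1,\dots,\varepsilon_nX_n$. Hence the level is at most $\alpha$ for all $n$ and $p$ whenever $X_1$ and $-X_1$ have the same law.

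**Conditions.** The law $P$ and the dimension $p$ may depend on $n$. To compare $U$ with its Gaussian version we use the Lyapunov condition
$$r>0,\qquad L:=E|\langle Y_1,Y_2\rangle|^3/r^3=o(\sqrt n).\tag{L}$$
It does not restrict the spectrum of $R$. It is weaker than Assumption 2 of [19], which implies
$$E\langle u,X_1-\mu\rangle^4\le\tau\big(E\langle u,X_1-\mu\rangle^2\big)^2\quad\text{for all }u.\tag{W}$$
Indeed, (W) and Minkowski's inequality give $E\langle Y_1,Y_2\rangle^4\le\tau E(Y_1^TRY_1)^2\le\tau^2r^4$, so $L\le\tau^{3/2}$.

Some statements use a small-ball condition: for fixed $\gamma,K>0$,
$$E|Z_{1j}|^{-\gamma}\le K\quad\text{for all }j.\tag{S}$$
Gaussian laws lie in $\mathcal P_3$ and satisfy (W) with $\tau=3$. They satisfy (S) with $\gamma=1/2$ and an absolute $K$, because the densities of $N(\delta_j,1-\delta_j^2)$ are uniformly bounded on $[-\frac12,\frac12]$.

Let $\mathcal Q\subset\mathcal P_\kappa$ consist of the laws with nonconstant, uncorrelated coordinates that satisfy (W) with $\tau=4\kappa$.

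**Theorem 1 (critical dimension).** Let $c_\kappa=\frac32\log\frac{\kappa}{\kappa-1}$ and let $n\to\infty$.

**(a)** Suppose $\limsup n^{-1}\log p<c_\kappa$. For every sequence of laws in $\mathcal P_\kappa$ satisfying (L),
$$\Pr(\hat p\le\alpha)-\beta(P)\to0.$$
In particular the size tends to $\alpha$. Under $H_0$, moreover,
$$\frac1{n(n-1)\operatorname{tr}R^2}\sum_{a\ne b}H_{ab}^2\to1\quad\text{in probability.}$$

**(b)** Suppose $\liminf n^{-1}\log p>c_\kappa$. There is $\eta>0$ such that every sequence of tests $\varphi_n$, invariant or not, satisfies
$$\inf_{P\in\mathcal Q,\ h\ge p^{1/2+\eta}}E_P\varphi_n\le\sup_{P\in\mathcal Q,\ \mu=0}E_P\varphi_n+o(1).$$
On these alternatives $\beta(P)\to1$ uniformly.

**(c)** If (S) also holds, then (a) is true with no condition on $p$. In particular, this applies to all Gaussian laws with $r>0$.

The next theorem does not use (L). For $\sqrt p\le s\le p$, consider testing $\delta=0$ against $|\delta|^2\ge\rho$ within $\{P\in\mathcal P_\kappa:r\le s\}$. Let $\rho_*(n,p,s)$ be the infimum of those $\rho$ for which some test has maximal type I and type II errors summing to at most $1/2$.

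**Theorem 2 (minimax rate).** For $0<\eta<3/4$ there are positive $c,C,n_0$, depending only on $\kappa$ and $\eta$, such that for $n\ge n_0$ and all $p,s$,
$$c\Big(\frac sn+p\,q^{(3/4+\eta)n}\Big)\le\rho_*(n,p,s)\le C\Big(\frac sn+p\,q^{(3/4-\eta)n}\Big).$$
If the $v_j$ are known, the rate is $s/n$ for all $p$.

Thus the price of unknown scales is $p\,q^{3n/4+o(n)}$. Informally, a variable of kurtosis $\kappa$ can lie near zero with probability $q$. So a fraction $q^n$ of the columns can completely misrepresent their scale. These columns act as contamination, and under fourth moments a contaminated fraction $\epsilon$ costs $\epsilon^{3/4}$.

Both upper bounds rest on the following inequality.

**Theorem 3 (studentization).** Let $q<q'<1$. There is $C=C(\kappa,q')$ such that for all $P\in\mathcal P_\kappa$, $n\ge6$, $p\ge1$ and $B>0$,
$$E|T-U|+E|T^\varepsilon-U^\varepsilon|\le C\Big\{\frac{r+h}{\sqrt n}+np\big(B^{-3}+Bq'^n\big)\Big\}.$$
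Under (S), the term $Bq'^n$ can be omitted for $n\ge n_0(\gamma)$, with $C=C(\kappa,\gamma,K)$.

**Several samples.** Consider independent i.i.d. samples of sizes $n_g$, with means $\mu_g$ and arbitrary, possibly unequal, covariance matrices. We test
$$\sum_gc_{ig}\mu_g=0,\qquad i=1,\dots,d.$$
Choose $n\le n_{\min}=\min_gn_g$, and take $n$ disjoint blocks of size $m_g=\lfloor n_g/n\rfloor$ from sample $g$. Let $X_a\in\mathbb R^{dp}$ list the $d$ contrasts of the $a$-th block means, and assume that its coordinates are nonconstant. Apply our test to $X_1,\dots,X_n$.

The *full-sample oracle power* is $\beta$ with $R$ replaced by $R^\circ$. Here $R^\circ$ is $n$ times the covariance matrix of the contrasts of the full sample means, with coordinate $j$ divided by $\sqrt{v_j}$.

**Corollary 4 (Behrens–Fisher and MANOVA).** Let every population satisfy (W) with a fixed $\tau\ge3$. Suppose that
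$$n\to\infty,\qquad \min_g nm_g/n_g\to1,\qquad\log(dp)=o(n).$$
Such an $n$ exists whenever $n_{\min}\to\infty$ and $\log(dp)=o(n_{\min})$. Then the rejection probability equals the full-sample oracle power up to $o(1)$. For Gaussian populations the condition on $dp$ is not needed, and the level is at most $\alpha$ in finite samples.

No growth condition weaker than $\log p=o(n_{\min})$ works for every $\tau$. To see this, take two samples with the larger one identically zero, and use Theorem 1(b) together with $c_\kappa\to0$ as $\kappa\to\infty$.

## 3. Proof of Theorem 3

By scale invariance we may take $X_a=Z_a$. Let $E_c$ integrate out the row $X_c$. Put $\Delta_c=\mathrm{Id}-E_c$ and $\Delta_I=\prod_{c\in I}\Delta_c$. These are commuting orthogonal projections of $L^2$, and $\Delta_c$ annihilates functions that do not depend on row $c$.

The following lemma is a discrete analogue of the $L^2$ bound for Skorokhod integrals [13].

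**Lemma 5.** Let $F_I\in L^2$ be indexed by a family of subsets of $\{1,\dots,n\}$, with $\Delta_IF_I=F_I$. Then
$$\Big\|\sum_IF_I\Big\|_2^2\le\sum_{I,J}\|\Delta_{J\setminus I}F_I\|_2^2.$$

*Proof.* Since the projections commute,
$$EF_IF_J=E[\Delta_{I\cup J}F_I\cdot\Delta_{I\cup J}F_J]=E[\Delta_{J\setminus I}F_I\cdot\Delta_{I\setminus J}F_J].$$
Use $xy\le(x^2+y^2)/2$ and sum over $I,J$. ∎

**Step 1: smoothing the denominator.** Let $V=X_{1j}^2$. For $s\in(0,1)$, the Paley–Zygmund inequality gives $\Pr(V>s)\ge(1-s)^2/\kappa$. Hence
$$Ee^{-\lambda V}\le1-(1-s)^2/\kappa+e^{-\lambda s}.$$
Choose $s$ small, then $\lambda$ large, then $t_0\in(0,1)$ small, so that $e^{\lambda t_0}Ee^{-\lambda V}\le q'$. These choices depend only on $\kappa$ and $q'$. Chernoff's bound gives $\Pr(S_j^{ab}<t_0)\le q'^{\,n-2}$.

Fix $\phi\in C^2[0,\infty)$ with $\phi(x)=1/x$ for $x\ge t_0$. Then $\phi,\phi',\phi''$ are bounded. Define
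$$\widetilde H_{ab}=\sum_jX_{aj}X_{bj}\,\phi(S_j^{ab}),\qquad e_j^{ab}=\phi(S_j^{ab})-1.$$
Each summand $\xi$ of $\widetilde H_{ab}$ is a product of three independent factors, so $E\xi^4\le C$. Therefore $E|\xi-\psi_B(\xi)|\le CB^{-3}$. Also, $\psi_B(\xi)$ equals the corresponding summand of $H_{ab}$ unless $S_j^{ab}<t_0$, in which case they differ by at most $2B$. Thus
$$E\,\frac1{n-1}\sum_{a\ne b}|H_{ab}-\widetilde H_{ab}|\le Cnp\,(B^{-3}+Bq'^n).\tag{3}$$

Next, for distinct $a,b,c,d$,
$$\|e_j^{ab}\|_2\le Cn^{-1/2},\qquad\|\Delta_ce_j^{ab}\|_2\le Cn^{-1},\qquad\|\Delta_c\Delta_de_j^{ab}\|_2\le Cn^{-2}.\tag{4}$$
The first bound follows from $\phi(1)=1$ and $\operatorname{Var}S_j^{ab}\le\kappa/(n-2)$. For the others, write $S=S_j^{ab}$ and $x_c=X_{cj}^2/(n-2)$. Then
$$\Delta_c\phi(S)=\Delta_c[\phi(S)-\phi(S-x_c)],$$
$$\Delta_c\Delta_d\phi(S)=\Delta_c\Delta_d[\phi(S)-\phi(S-x_c)-\phi(S-x_d)+\phi(S-x_c-x_d)].$$
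The two brackets are at most $Cx_c$ and $Cx_cx_d$ in absolute value, which proves (4).

Under (S), take $\phi(x)=1/x$ instead. Let $\bar V$ be the average of $k\ge12/\gamma$ independent copies of $V$. The AM–GM and Jensen inequalities give
$$E\bar V^{-6}\le(EV^{-6/k})^k\le K^{12/\gamma}.$$
So (3) holds without the term $Bq'^n$. The two brackets are now at most $x_c(S-x_c)^{-2}$ and $2x_cx_d(S-x_c-x_d)^{-3}$ in absolute value. These are products of independent factors, so the last two bounds in (4) persist. The first also persists, because $\operatorname{Var}(1/S)\le\sum_c\|\Delta_c(1/S)\|_2^2$ by the Efron–Stein inequality [6], and $|E(1/S)-1|\le\|S-1\|_2\|1/S\|_2$.

**Step 2: the unflipped statistic.** Define $\widetilde T$ and $\widetilde T^\varepsilon$ from $\widetilde H$. Then
$$\widetilde T-U=\frac2{n-1}\sum_{a<b}Q_{ab}+2\sum_aF_a+\frac1{n-1}\sum_{a\ne b}\sum_j\delta_j^2e_j^{ab},\tag{5}$$
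where
$$Q_{ab}=\sum_jY_{aj}Y_{bj}e_j^{ab},\qquad F_a=\sum_j\delta_jY_{aj}\bar e_j^{\,a},\qquad\bar e_j^{\,a}=\frac1{n-1}\sum_{b\ne a}e_j^{ab}.$$

The variables $e_j^{ab}$ do not depend on rows $a$ and $b$. Hence $\Delta_a\Delta_bQ_{ab}=Q_{ab}$. For the same reason, for every set $J$ disjoint from $\{a,b\}$,
$$\|\Delta_JQ_{ab}\|_2^2=\sum_{j,k}R_{jk}^2\,E[\Delta_Je_j^{ab}\,\Delta_Je_k^{ab}]\le r^2\max_j\|\Delta_Je_j^{ab}\|_2^2.$$
The right side involves the joint law only through $r$. This is why no dependence assumption is needed. Lemma 5 and (4) give
$$\Big\|\sum_{a<b}Q_{ab}\Big\|_2^2\le Cn^2r^2\,(n^{-1}+n\cdot n^{-2}+n^2\cdot n^{-4})\le Cnr^2.$$

Similarly $\Delta_aF_a=F_a$. Since $\|R\|_{\rm op}\le r$, for $a\notin J$ we have
$$\|\Delta_JF_a\|_2^2\le r|\delta|^2\max_j\|\Delta_J\bar e_j^{\,a}\|_2^2.$$
Lemma 5 and (4) give $\|\sum_aF_a\|_2^2\le Cr|\delta|^2=Crh/n$. By (4), the last term of (5) has $L^2$ norm at most $Ch/\sqrt n$. Altogether,
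$$\|\widetilde T-U\|_2\le C(r+h)/\sqrt n.$$

**Step 3: the flipped statistic.** By (1) and (4),
$$E\big(\widetilde H_{12}-\langle X_1,X_2\rangle\big)^2=\sum_{j,k}(R+\delta\delta^T)_{jk}^2\,Ee_j^{12}e_k^{12}\le\frac Cn\Big(r+\frac hn\Big)^2.\tag{6}$$
The products $\varepsilon_a\varepsilon_b$, $a<b$, are orthonormal. So $E(\widetilde T^\varepsilon-U^\varepsilon)^2$ is $2n/(n-1)$ times the left side of (6). Finally, (3) bounds both $E|T-\widetilde T|$ and $E|T^\varepsilon-\widetilde T^\varepsilon|$. ∎

## 4. Size and power

We use an invariance principle of a standard type [9, 12, 15, 19], and include its proof.

**Lemma 6.** For each $n$, let $\xi_1,\dots,\xi_n$ be i.i.d. centered, square-integrable random vectors. Let $\Gamma$ be centered Gaussian with the same covariance, $J$ a symmetric matrix and $\ell$ a vector. Suppose that $\xi_1^TJ\xi_2$ and $\ell^T\xi_1$ have second moments $O(1)$ and third absolute moments $o(\sqrt n)$. Then the characteristic functions of
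$$\frac1n\sum_{a\ne b}\xi_a^TJ\xi_b+\frac1{\sqrt n}\sum_a\ell^T\xi_a\qquad\text{and}\qquad\Gamma^TJ\Gamma-E\Gamma^TJ\Gamma+\ell^T\Gamma$$
differ by $o(1)$ at every point.

*Proof.* Replace the $\xi_a$, one at a time, by independent copies $\Gamma_a$ of $\Gamma$. We have $E|u^T\Gamma|^3\le2E|u^T\xi_1|^3$ for all $u$, so the moment hypotheses survive these replacements.

As a function of the vector $\zeta$ in position $a$, the statistic is $W+w^T\zeta$, where
$$w=\frac2nJ\sum_{b\ne a}\zeta_b+\frac{\ell}{\sqrt n},\qquad\zeta_b\in\{\xi_b,\Gamma_b\},$$
and $(W,w)$ is independent of $\zeta$. In the Taylor expansion of $e^{it(W+w^T\zeta)}$ in $\zeta$, the terms of order at most two have the same expectation for $\zeta=\xi_a$ and $\zeta=\Gamma_a$. The Marcinkiewicz–Zygmund inequality, applied conditionally on $\zeta$, gives
$$E|w^T\zeta|^3\le Cn^{-3/2}\big(E|\xi_1^TJ\xi_2|^3+E|\ell^T\xi_1|^3\big)=o(1/n).$$
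So the $n$ replacements cost $o(1)$ in total.

With $\Gamma=n^{-1/2}\sum_a\Gamma_a$, the final statistic is $\Gamma^TJ\Gamma-n^{-1}\sum_a\Gamma_a^TJ\Gamma_a+\ell^T\Gamma$. The middle term has variance $2E(\xi_1^TJ\xi_2)^2/n\to0$. ∎

**Proof of Theorem 1(a) and (c).** With $B=np^{1/6}$,
$$np(B^{-3}+Bq'^n)=\sqrt p\,\big(n^{-2}+n^2p^{2/3}q'^n\big).$$
In case (a), this is $o(\sqrt p)$ once $q'$ is close enough to $q$. In case (c), the second term is absent. By (1) and Theorem 3,
$$E|T-U|+E|T^\varepsilon-U^\varepsilon|=o(r+h).\tag{7}$$
It suffices to prove the claim along a further subsequence of any given subsequence. So we may assume that $h/r$ either tends to infinity or is bounded.

*Case 1: $h/r\to\infty$.* We have $E(U^\varepsilon)^2\le4(r+h/n)^2$. With (2) and (7), this gives $T/h\to1$ and $T^\varepsilon/h\to0$ in probability. Hence $\hat p\to0$ in probability. Also $\beta(P)\to1$ by Chebyshev's inequality.

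*Case 2: $h/r$ bounded.* Put
$$Q_0=\frac{|G|^2-\operatorname{tr}R}{r},\qquad Q_1=\frac{|G+\sqrt n\delta|^2-\operatorname{tr}R}{r}.$$
These variables are tight, so along a subsequence $Q_i\Rightarrow W_i$.

The Carbery–Wright inequality [4] states that $\Pr(|Q|\le t\|Q\|_2)\le C\sqrt t$ for every quadratic polynomial $Q$ of a Gaussian vector. Since $\operatorname{Var}Q_i\ge2$, neither $W_0$ nor $W_1$ has atoms.

We may also assume that the ordered eigenvalues of $R/r$ converge to limits $\rho_1\ge\rho_2\ge\cdots$. By [10, Lemma 4.2],
$$W_0\overset d=\Big(2-2\sum_i\rho_i^2\Big)^{1/2}\zeta_0+\sum_{i\ge1}\rho_i(\zeta_i^2-1),$$
with i.i.d. standard normal $\zeta_i$. The support of $W_0$ is therefore the line or a half-line. So its distribution function $F_0$ takes the value $1-\alpha$ at a unique point $w_\alpha$.

We first show that $T/r\Rightarrow W_1$. Let $\ell=2\sqrt n\,\delta/r$, so that $|\ell|^2\le C/r$. Let $\eta_n=(L/\sqrt n)^{1/3}\to0$. Let $\ell'$ be the projection of $\ell$ onto the eigenspaces of $R$ with eigenvalue at least $\eta_nr$. Then
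$$(\ell-\ell')^TR(\ell-\ell')\le C\eta_n,\qquad \ell'^TR\ell'\le C,\qquad(\ell'^TY_1)^2\le\frac{C\,Y_1^TRY_1}{\eta_nr^2}.$$
Since $Y_1^TRY_1=E[\langle Y_1,Y_2\rangle^2\mid Y_1]$, Jensen's inequality gives
$$E|\ell'^TY_1|^3\le CL\eta_n^{-3/2}=o(\sqrt n).$$
Replacing $\ell$ by $\ell'$ changes the linear terms of $U/r$ and $Q_1$ by $o_P(1)$. Lemma 6 with $\xi_a=Y_a$, $J=I/r$ and $\ell'$, together with (7), gives $T/r\Rightarrow W_1$.

We turn to the sign flips. Replacing $Z_a$ by $Y_a$ in $U^\varepsilon$ changes it by a variable with second moment at most $4(2\delta^TR\delta+|\delta|^4)=O(r^2/n)$. Let $\varepsilon'$ be an independent copy of $\varepsilon$. For real $s,s'$, apply Lemma 6 with
$$\xi_a=(\varepsilon_aY_a,\varepsilon'_aY_a),\qquad J=\operatorname{diag}(sI,s'I)/r,\qquad\ell=0.$$
The covariance of $\xi_a$ is $\operatorname{diag}(R,R)$. By (7), $(T^\varepsilon,T^{\varepsilon'})/r$ therefore converges to two independent copies of $W_0$.

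Following Hoeffding [8], let $\widehat F(x)=\Pr_\varepsilon(T^\varepsilon/r<x)$. Then $E\widehat F(x)\to F_0(x)$ and $E\widehat F(x)^2\to F_0(x)^2$. As $F_0$ is continuous, $\widehat F\to F_0$ uniformly in probability. Hence $\hat p\Rightarrow1-F_0(W_1)$, and this limit has no atom at $\alpha$. So $\Pr(\hat p\le\alpha)$ and $\beta(P)$ both converge to $\Pr(W_1>w_\alpha)$.

*The estimator of $\operatorname{tr}R^2$.* Let $\delta=0$, and let $\|\cdot\|_*$ denote the root mean square over pairs $a\ne b$. By (3) and (6),
$$\|H-\widetilde H\|_*\le\frac1{n-1}\sum_{a\ne b}|H_{ab}-\widetilde H_{ab}|=o_P(r),\qquad\|\widetilde H_{ab}-\langle Y_a,Y_b\rangle\|_*=o_P(r).$$
The U-statistic $r^{-2}\|\langle Y_a,Y_b\rangle\|_*^2$ is an average of means of $\lfloor n/2\rfloor$ i.i.d. variables. These have expectation $1$ and $\frac32$-th moment $L$. By the von Bahr–Esseen inequality, the centered absolute $\frac32$-th moment of the U-statistic is at most $CL/\sqrt n\to0$. Thus $\|H\|_*/r\to1$ in probability. ∎

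**Proof of Corollary 4.** For $\tau\ge3$, a sum of independent centered variables of kurtosis at most $\tau$ has kurtosis at most $\tau$. So the i.i.d. vectors $X_a$ satisfy (W). By Minkowski's inequality, their law lies in $\mathcal P_\kappa$ with $\kappa=(1+\sqrt\tau)^2$. Theorem 1(a) therefore applies. For Gaussian populations, Theorem 1(c) applies, and $X_a$ is symmetric under the null hypothesis.

It remains to replace $R$ by $R^\circ$. Since $\min_gnm_g/n_g\to1$, we have $0\preceq R-R^\circ\preceq o(1)R$. Hence $\|R-R^\circ\|_F=o(r)$. Write $G=G^\circ+G'$ with independent Gaussian summands of covariances $R^\circ$ and $R-R^\circ$. If $h/r$ is bounded, replacing $(G,R)$ by $(G^\circ,R^\circ)$ changes $Q_0$ and $Q_1$ by $o_P(1)$. If $h/r\to\infty$, both oracle powers tend to one. ∎

## 5. The lower bound

**Proposition 7.** Fix $\eta>0$. For large $n$ and every $p\ge n$ there are two priors on $\mathcal Q$ with the following properties, uniformly in $p$.

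1. Under the first prior, $\delta=0$.
2. Under the second, $|\delta|^2\ge p\,q^{(3/4+\eta)n}$ with probability $1-o(1)$, and $\max_j|\delta_j|=O(1/n)$.
3. The two marginal laws of the sample are at total variation distance $o(1)$.

We first build two nearly indistinguishable priors for a single column. We then hide their difference among columns that misrepresent their scale. The duality step is in the spirit of [11], and the use of unobserved large values goes back to [1].

### 5.1 One column

Fix an integer $m$ with $3/(4m)<\eta$. Put
$$\lambda=q^{-n/(4m)},\qquad N=\lceil nq^{-n}\rceil,\qquad\theta=\tfrac12n^{-4}\lambda^{-3m-3}=\tfrac12n^{-4}q^{\frac34(1+\frac1m)n}.$$
Let $\mathcal S$ be the simplex of probability laws on $\{\pm\lambda^i:0\le i\le m\}$, and let $\mu(A)$ denote the mean of $A\in\mathcal S$. For a measure $\pi$ on $\mathcal S$, write $\bar\pi=\int A^{\otimes n}\,\pi(dA)$.

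**Lemma 8.** For large $n$ there are probability measures $\pi_0,\pi_1,\pi_+,\pi_-$ on $\mathcal S$ such that:

(i) Under $\pi_0$ and $\pi_1$, the second and fourth moments of $A$ lie in $[1,1+m/n]$, and $|\mu(A)|\le(m+1)/n$.

(ii) Under $\pi_0$, $\mu(A)=0$. Under $\pi_1$, $E\mu(A)^2=\theta$ and $E\mu(A)^4=3\theta^2$.

(iii) $\bar\pi_1-\bar\pi_0=(\bar\pi_+-\bar\pi_-)/N$.

*Proof.* **A family of laws.** Put $w_i=n^{-1}\lambda^{-4i}$ for $1\le i\le m$, and $w_0=1-\sum_{i\ge1}w_i$. For $z=(z_0,\dots,z_m)$ define
$$A_z(\{\pm\lambda^i\})=\tfrac12(w_i\pm z_i\lambda^{-i}).$$
On the box $|z_i|\le n^{-1}\lambda^{-3i}$, this is a probability law with mean $\sum_iz_i$, and it satisfies (i).

**Two covariance matrices.** Define symmetric matrices, indexed by $0,\dots,m$, by
$$x^T\Sigma_0x=n^{-4}\sum_{i=1}^m\lambda^{-6i}(x_i-x_0)^2,\qquad D_{ij}=1_{\{i+j=m\}}-1_{\{i+j=m+1\}}.$$
Let $\Sigma_t=\Sigma_0+t\theta D$ for $0\le t\le1$. Row $0$ of $D$ sums to one and every other row sums to zero. Hence
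$$\mathbf 1^T\Sigma_t\mathbf 1=t\theta.\tag{8}$$
Also, for $y=x-x_0\mathbf 1$ we have $x^TDx=x_0^2+y^TDy$. Each row of $D$ has at most two nonzero entries, and these have $i+j\le m+1$. Therefore
$$\theta|y^TDy|\le\tfrac12n^{-4}\sum_{i,j}|D_{ij}|\,|\lambda^{-3i}y_i|\,|\lambda^{-3j}y_j|\le x^T\Sigma_0x.$$
So $\Sigma_t$ is positive semidefinite. For large $n$ its diagonal satisfies $(\Sigma_t)_{ii}\le2n^{-4}\lambda^{-6i}$.

**The priors.** The $n$-point Gauss–Hermite rule is a probability law on $[-2\sqrt n,2\sqrt n]$ with the same first $2n-1$ moments as $N(0,1)$. Let $\zeta$ have $m+1$ independent coordinates with this law, and put $z(t)=\Sigma_t^{1/2}\zeta$. For $n\ge8(m+1)$,
$$|z_i(t)|\le(\Sigma_t)_{ii}^{1/2}|\zeta|\le n^{-1}\lambda^{-3i},$$
so $z(t)$ lies in the box. Let $\pi_t$ be the law of $A_{z(t)}$. Then (i) holds, and (ii) follows from (8).

**Duality.** Let $F$ be a polynomial of degree at most $n$ in the masses of $A$, and let $\|F\|=\max_{\mathcal S}|F|$. Let $\partial_i$ denote differentiation in the constant direction $\partial A_z/\partial z_i$.

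By A. A. Markov's inequality, a polynomial of degree at most $n$ that is bounded by $1$ on $[0,1]$ has derivative bounded by $2n^2$ there. Apply this on the segments from $A\in\mathcal S$ to the point masses at $\lambda^i$ and $-\lambda^i$, and subtract. This gives $\|\partial_iF\|\le2n^2\lambda^{-i}\|F\|$. Iterating,
$$\|\partial_i\partial_jF\|\le4n^4\lambda^{-i-j}\|F\|.$$
The vector $z(t)$ has the same moments as $N(0,\Sigma_t)$ up to order $n$. So the Gaussian interpolation identity holds:
$$\frac d{dt}EF(A_{z(t)})=\frac\theta2\sum_{i,j}D_{ij}\,E\,\partial_i\partial_jF(A_{z(t)}).$$
The matrix $D$ has $2m+1$ nonzero entries, all with $i+j\ge m$. Thus, for large $n$,
$$\Big|\int F\,d(\pi_1-\pi_0)\Big|\le(2m+1)\lambda^{-4m-3}\|F\|=(2m+1)\lambda^{-3}q^n\|F\|\le\frac2N\|F\|.$$

By the Hahn–Banach and Riesz theorems, there is a signed measure $\nu$ on $\mathcal S$ with $|\nu|(\mathcal S)\le2$ such that $\int F\,d\nu=N\int F\,d(\pi_1-\pi_0)$ for all such $F$. Taking $F=1$ shows that the positive and negative parts of $\nu$ have equal mass, at most one. Add a common measure to both parts to obtain probability measures $\pi_+$ and $\pi_-$. Each atom of $A^{\otimes n}$ has mass that is a polynomial of degree $n$ in $A$, so (iii) follows. ∎

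### 5.2 Proof of Proposition 7

**Construction.** For $t\in\{0,1\}$ we generate a random law $P$. There are $N$ clusters, and each receives an independent uniform type in $\{+,-\}$. Then each coordinate $j$ is treated independently as follows.

- With probability $1/2$ it is *free*, and it receives a law $A_j\sim\pi_t$.
- Otherwise it joins a uniformly chosen cluster. It receives $A_j\sim\pi_+$ or $A_j\sim\pi_-$ according to the type of that cluster.

Given these choices, an observation $X\sim P$ is generated as follows. First draw $X_j\sim A_j$ independently. Then let each cluster *fire*, independently, with probability $1/\kappa$. If a cluster with coordinate set $J$ fires, overwrite $(X_j)_{j\in J}$ by $Ms$, where $s\in\{\pm1\}^J$ has probability
$$2^{-|J|}\Big[1-\frac{\kappa-1}M\sum_{j\in J}\mu(A_j)s_j-\frac{\kappa-1}{M^2}\sum_{\substack{j<k\\ j,k\in J}}\mu(A_j)\mu(A_k)s_js_k\Big].\tag{9}$$
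Here $M\ge\lambda^m$ is a constant, chosen large after $n$ and $p$. For large $M$, (9) is a probability law.

**The law $P$ belongs to $\mathcal Q$.** Note that $(\kappa-1)/\kappa=q$. So for $j\ne k$ in the same cluster, (9) gives $EX_j=0$ and $EX_jX_k=0$. All other pairs of coordinates are independent.

A clustered coordinate has $|X_j|\le M$ and $EX_j^2\ge M^2/\kappa$. Hence
$$EX_j^4\le M^2EX_j^2\le\kappa(EX_j^2)^2.$$
By Lemma 8(i), for large $n$ the free coordinates satisfy the same bound, both before and after centering.

To check (W), center the coordinates and scale them to unit variance. Let $M\to\infty$. The mixed fourth moments converge, uniformly over the random choices, to those of a vector $V$ with $EV_j^4\le\kappa$ whose coordinates are independent and centered given the firings. Such a vector satisfies $E\langle u,V\rangle^4\le3\kappa|u|^4$. So (W) holds with $\tau=4\kappa$ for large $M$.

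**The signal.** Only free coordinates can have nonzero mean. Thus $\delta=0$ when $t=0$, and $\max_j|\delta_j|\le(m+1)/n$ when $t=1$.

When $t=1$, the variables $\mu(A_j)^21_{\{j\text{ free}\}}$ are i.i.d. with mean $\theta/2$ and second moment $3\theta^2/2$. Free coordinates have $v_j\le2$. By Chebyshev's inequality, with probability $1-O(1/p)$,
$$|\delta|^2\ge p\theta/8\ge p\,q^{(3/4+\eta)n}.$$

**Indistinguishability.** Replace (9) by the uniform law. For $M$ large, this changes the law of the sample by at most $1/n$ in total variation.

Call a cluster *silent* if it fires in none of the $n$ observations. Let $N_0$ be the number of silent clusters, and let $N_+$ be the number of these that have type $+$. The firings are independent of the types, the assignments and the $A_j$. So, given all types and all firings, the $p$ columns of the data are i.i.d. with law
$$\frac12\bar\pi_t+\frac{N_+\bar\pi_++(N_0-N_+)\bar\pi_-}{2N}+\Lambda.$$
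Here the measure $\Lambda$ is determined by the types and firings of the non-silent clusters. By Lemma 8(iii), this law equals
$$\frac12\bar\pi_0+\frac{(N_++t)(\bar\pi_+-\bar\pi_-)+N_0\bar\pi_-}{2N}+\Lambda.$$
It depends on $(t,N_+)$ only through $N_++t$.

Now condition only on the firings and on the types of the non-silent clusters. The law of these variables does not depend on $t$. Given them, $N_+\sim\operatorname{Bin}(N_0,\frac12)$. The total variation distance between $N_+$ and $N_++1$ equals the largest binomial probability, which is at most $(N_0+1)^{-1/2}$.

The two sample laws are therefore at distance at most $2/n+E(N_0+1)^{-1/2}$. This tends to zero, because $N_0\sim\operatorname{Bin}(N,q^n)$ has mean at least $n$. ∎

### 5.3 Proof of Theorem 1(b)

We have $q^{3n/4}=e^{-c_\kappa n/2}$. So if $\liminf n^{-1}\log p>c_\kappa$, there are $\eta,\eta'>0$ with $p\,q^{(3/4+\eta')n}\ge p^{1/2+\eta}$ for large $n$. Proposition 7, applied with $\eta'$, gives the stated inequality. On $\mathcal Q$ we have $r\le\sqrt p$. Thus $h/r\to\infty$ on these alternatives, and $\beta(P)\to1$. ∎

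## 6. Proof of Theorem 2

**Upper bound.** Take $B=q^{-n/4}$ and $q'=q^{1-\eta}$, and put $e=s+np\,q^{(3/4-\eta)n}$. Theorem 3 and (2) give
$$E|T-h|\le C\big(e+\sqrt{he}+h/\sqrt n\big).$$
Reject when $T>C_1e/2$. Under $h=0$ and under $h\ge C_1e$, the error probability is at most $2C(C_1^{-1}+C_1^{-1/2}+n^{-1/2})$. This is below $1/4$ for large $C_1$ and $n$. If the $v_j$ are known, the same argument applies to $U$ with $e=s$.

**The lower bound $s/n$.** We use the classical second-moment method. Let $k=\lfloor s^2/p\rfloor$ and $d=\lfloor p/k\rfloor$. Take $d$ independent $\pm1$-valued variables and repeat each of them $k$ times. Fill the remaining coordinates with independent uniform signs. Then all $v_j=1$, and $r^2\le pk\le s^2$.

Under the null the $d$ variables have mean zero. Under the alternative they have means $\pm u$, with independent uniform signs, where $u^2=1/(4n\sqrt d)$. The likelihood ratio has second moment
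$$\Big[\frac{(1+u^2)^n+(1-u^2)^n}2\Big]^d\le\cosh(nu^2)^d\le e^{1/32}.$$
So the total variation distance is below $1/2$, while $|\delta|^2=dku^2\ge s/(8n)$. This bound also holds when the $v_j$ are known.

**The second term.** If $p\,q^{3n/4}\le1/n$, the second term is at most $s/n$. Otherwise $p\ge n$ for large $n$, and Proposition 7 gives $\rho_*\ge p\,q^{(3/4+\eta)n}$. ∎

## 7. Independent coordinates

The laws in Proposition 7 are uncorrelated but dependent. An exponential barrier exists for independent coordinates too. Put $\omega=(\sqrt\kappa-1)/(\sqrt\kappa+1)$.

**Proposition 9.** Suppose $p\omega^n\to\infty$, and consider the laws in $\mathcal P_\kappa$ with independent coordinates. For every test of $\delta=0$ against $|\delta|^2\ge p\omega^n/2$, the two maximal errors sum to at least $1-o(1)$. In particular, oracle power is unattainable when $p\ge\omega^{-2n}$.

*Proof.* For $u\in[1/\kappa,1]$ and large $M$, let $A_u$ put mass $1-u$ at $1$ and masses $\frac12(u\mp(1-u)/M)$ at $\pm M$. This law has mean zero and kurtosis at most $\kappa$. Let $A_0$ be the point mass at $1$. Up to a total variation error $O(n/M)$, the measure $A_u^{\otimes n}$ is a polynomial of degree $n$ in $u$ on $\{0\}\cup[1/\kappa,1]$.

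The extremal property of Chebyshev polynomials gives $|f(0)|\le\omega^{-n}\max_{[1/\kappa,1]}|f|$ whenever $\deg f\le n$. By duality, there are measures $\nu_\pm$ on $[1/\kappa,1]$ with $f(0)=\int f\,d(\nu_+-\nu_-)$ for all such $f$, and with $\|\nu_-\|+1=\|\nu_+\|\le\omega^{-n}$.

Draw $u$ independently for each coordinate. Under the null, use $\nu_+$. Under the alternative, use $\nu_-$ plus a unit mass at zero. Normalize both measures by $\|\nu_+\|$. The two sample laws then differ by $O(np/M)$, which we can make arbitrarily small. Under the alternative, the coordinates independently have $\delta_j=1$ with probability at least $\omega^n$. Chebyshev's inequality completes the proof. ∎

For independent coordinates the critical exponent therefore lies between $c_\kappa$ and $2\log(1/\omega)$. We do not determine its exact value, nor the behavior in Theorem 1 when $n^{-1}\log p\to c_\kappa$.
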